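\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\st}{{\star}}

\begin{document}

\title{An extension of the Plebanski action that gives\\ exactly Einstein--Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a real polynomial extension of the Plebanski action to any semisimple group $G$ containing the Lorentz group. Its broken phase is equivalent to Lorentzian Einstein--Yang--Mills theory, with no corrections and no extra degrees of freedom, away from an algebraic set of Planckian field strengths. The gauge coupling and the cosmological constant are independent. Variants of the action give Higgs scalars of positive energy, and an $E_8$ invariant Lorentzian theory with a compact Yang--Mills group. The construction constrains the two-form field. We show that without constraints every generic real potential for a larger simple group has negative energy modes about a flat vacuum.
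\end{abstract}

\tableofcontents

\section{Introduction}

Plebanski's action \cite{plebanski,CJDM} presents general relativity as a $BF$ theory of the Lorentz group with an algebraic constraint on $B$. Since no metric is needed to write it down, one can try to obtain the other forces by enlarging the group. Peldan did this in the Hamiltonian theory \cite{peldan}, and Smolin gave a covariant action for any $G$ containing the Lorentz group \cite{smolin}.

Smolin's result is that gravity and Yang--Mills theory appear at leading order in a coupling $g$, on an ansatz, in Euclidean signature. The corrections are not controlled. The gauge coupling obeys $g_{YM}^2\sim G_N\Lambda$, and the generators that mix Lorentz and internal indices also acquire Yang--Mills terms. Even for $G=SO(4)$, generic actions of this type have six modes besides the graviton \cite{AK,speziale}.

Later work removed some of these difficulties. Lisi, Smolin and Speziale obtained a Higgs field, again on an ansatz, and with a curvature squared term in the gravitational action \cite{LSS}. Torres-Gomez and Krasnov used a complex group and a chiral embedding \cite{TGK}. They separated $g_{YM}$ from $\Lambda$, found reality conditions that make the linearized energy positive, and checked the interactions to cubic order. In that approach the mixed components are massive fields which in general carry spin \cite{krasnov}. Outside the Plebanski framework, orthogonal groups can be broken by a soldering form or by scalars \cite{NP,CM,SZ}; see \cite{review} for a review. In particular, Chamseddine and Mukhanov obtained Einstein--Yang--Mills theory from $SO(1,N-1)$ by imposing a metricity condition on the connection and tuning the curvature squared terms \cite{CM}.

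In this paper we work with real fields in Lorentzian signature and prove three things.

\begin{enumerate}
\item For every semisimple $G$ containing the Lorentz group there is a polynomial action of Plebanski form whose broken phase is exactly Einstein--Yang--Mills theory, apart from an algebraic set of Planckian field strengths. The connection is varied freely, and we make no ansatz or expansion.
\item Suitable mixed components of $B$ can be released from the constraints. They are then Lorentz scalars with positive kinetic energy, and the nonlinear theory has the degrees of freedom of Einstein--Yang--Mills--Higgs theory.
\item If $B$ is not constrained and $G$ is simple and larger than the Lorentz group, every generic potential with a flat vacuum has energy unbounded below.
\end{enumerate}
We know of no earlier action of Plebanski type with the first two properties.

Several ingredients are borrowed. The observation that multipliers with one Lorentz index pair force other components of $B$ to vanish is in \cite{smolin}. The identification of vacua with embeddings, and of the gauge group with the centralizer, is in \cite{TGK,krasnov}. The Yang--Mills term is generated by an auxiliary matrix as in \cite{CJDM}, and we use a constrained scalar in the manner of Stelle and West \cite{SW}. Our Higgs field is a charged analogue of the Immirzi field \cite{immirzi}.

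The next section contains the action and the proofs. Section 3 gives examples, including $E_8$, and lists what remains open.

As in \cite{smolin}, there is no conflict with the Coleman--Mandula theorem \cite{coleman}. A metric exists only in the broken phase, where the remaining symmetry is a direct product.

\section{A constrained Plebanski action for a general group}

\subsection{The action}

Let $\fo=\so(3,1)$, with signature $(-+++)$, elements $x=\frac12x^{ab}t_{ab}$ and inner product $(x,y)=\frac12x^{ab}y_{ab}$. The dual $(\st x)^{ab}=\frac12\epsilon^{ab}{}_{cd}x^{cd}$, with $\epsilon_{0123}=1$, is symmetric, commutes with the adjoint action, and obeys $\st^2=-1$. We treat the operators $p+q\st$ as complex numbers.

Let $\fg$ be the real semisimple Lie algebra of $G$, and $\langle\,,\rangle$ a negative multiple of its Killing form. For linear maps $X,Y:\fo\to\fg$ we write $X_{ab}=X(t_{ab})$, denote the adjoint by $X^\dagger$, and set
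\begin{equation}
X\cdot Y=\tr X^\dagger Y=\tfrac12\langle X^{ab},Y_{ab}\rangle .
\end{equation}
Given a tetrad, put $\Sigma^{ab}=e^a\wedge e^b$ and $v=e^0\wedge e^1\wedge e^2\wedge e^3$. Any $\fg$-valued two-form can be written $F=\hat F\Sigma$ with $\hat F:\fo\to\fg$. From $\Sigma^{ab}\wedge\Sigma^{cd}=-\epsilon^{abcd}v$ we have
\begin{equation}
\langle X\st\Sigma\wedge Y\Sigma\rangle=(X\cdot Y)\,v .
\label{wedge}
\end{equation}

Recall that the Plebanski Lagrangian is $B^{ab}\wedge F_{ab}-\frac12\phi_{abcd}B^{ab}\wedge B^{cd}$, with one linear condition on $\phi$. The choice of condition fixes $\Lambda$ and the Immirzi parameter \cite{CMPR}. We keep this form, factor the multiplier into two pieces, and make the condition quadratic.

The fields are a $G$-connection $A$ with curvature $F$, a $\fg$-valued two-form $B$, two scalar fields $\tau,\phi:\fo\to\fg$, and four-form multipliers $\mu,\lambda$. Fix a finite nonzero Immirzi parameter $\gamma$ and define
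\begin{equation}
\zeta=1+\gamma^{-1}\st,\qquad \sigma=-\st\zeta^{-1}\tau^\dagger B,\qquad
C=-\tfrac12\ad\tau_{ab}\,\ad\tau^{ab}.
\end{equation}
If $\tau$ is a homomorphism, $C$ is the Lorentz Casimir. It equals $2j(j+1)+2j'(j'+1)$ on a multiplet $(j,j')$, and only finitely many such values can occur in $\fg$. Choose a polynomial $q$ that vanishes on all the nonzero ones and has $q(0)=1$, and put $Q=q(C)$. The action is
\begin{equation}
S=\frac1{8\pi G_N}\int\Big[\langle B\wedge F\rangle-\langle B\wedge\phi\sigma\rangle+\mu\,U+\lambda\cdot\mathcal R\Big],
\label{action}
\end{equation}
where
\begin{equation}
U=\tau\zeta\cdot\phi-\frac g2\,Q\phi\cdot\phi-\Lambda,\qquad
\mathcal R(x,y)=[\tau x,\tau y]-\tau[x,y].
\label{U}
\end{equation}
Here $g>0$ has dimensions of length squared. The action is real, polynomial and $G$ invariant. It contains no metric and no preferred subalgebra, and its only derivative is the one in $F$.

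\subsection{Symmetry breaking and the field equations}

We use one standard fact repeatedly. Suppose a multiplier imposes an algebraic constraint, and the solutions of the linearized constraint are exactly the tangent vectors to the constraint set. Then restricting the action to that set gives equivalent field equations. The multiplier is recovered from the normal variations, up to components that drop out.

The $\lambda$ equation says that $\tau$ is a homomorphism. If $\tau=0$, then $F=0$ and $\mathcal DB=0$, which is the topological theory with $G$ unbroken. Otherwise $\tau$ is an embedding, because $\fo$ is simple. We call solutions with $\tau\ne0$ and $\mu\neq0$ the \emph{broken phase}.

The linearization of $\mathcal R=0$ is the cocycle condition. By Whitehead's lemma, $H^1(\fo,\fg)=0$, its solutions are $\delta\tau=[\xi,\tau]$, and so each $G$ orbit is open in the set of homomorphisms \cite{NR}. We may therefore restrict $\tau$ to an orbit and make it constant by a local gauge transformation. No equation is lost, since gauge invariance expresses a variation along the orbit through variations of the other fields.

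The form $\langle\tau x,\tau y\rangle$ is invariant, so it equals $k(x,y)+k'(x,\st y)$. A rotation $x$ and the boost $\st x$ commute, and they act on $\fg$ with imaginary and real eigenvalues respectively. The trace of their product is therefore both real and imaginary. Hence $k'=0$, and $k>0$. Dividing $\langle\,,\rangle$ by $k$ is compensated by $B\to kB$, $\mu\to k\mu$ and $\Lambda\to\Lambda/k$, so we take $\tau^\dagger\tau=1$ from now on.

There is an orthogonal decomposition
\begin{equation}
\fg=\fl\oplus\fh\oplus\fm,\qquad \fl=\tau(\fo),
\end{equation}
where $\fh$ is the centralizer of $\fl$ and $\fm$ contains the mixed generators. The operator $Q$ is the orthogonal projector onto $\fh$. The space $\fn=\fl\oplus\fm$ contains no Lorentz singlets.

We next vary $\phi$. Write $\phi=\tau\psi+\phi_\perp$ with $\tau^\dagger\phi_\perp=0$, and put $\Psi=\zeta\st\psi$. Since $\tau^\dagger B=\zeta\st\sigma$, the terms containing $\psi$ are
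\begin{equation}
-(\sigma\wedge\Psi\sigma)-\mu\tr(\st\Psi).
\end{equation}
They impose the simplicity constraints
\begin{equation}
\sigma^{ab}\wedge\sigma^{cd}=-\mu\,\epsilon^{abcd}.
\label{simple}
\end{equation}
For $\mu\ne0$ the $6\times6$ matrix $\sigma$ is invertible, so these 21 equations are independent. Their general solution is \cite{sectors}
\begin{equation}
\sigma=\st^r\Sigma,\qquad \mu=(-1)^rv,\qquad r=0,1,2,3,
\end{equation}
for a nondegenerate tetrad $e$. Thus
\begin{equation}
B=X\st\Sigma,\qquad X=\tau z+X_\perp,\qquad z=\zeta\st^r .
\end{equation}
In all four sectors $\re z$ and $\im z$ are both nonzero.

Put $\Phi=\phi_\perp\st^r$, so that $Q\phi\cdot\phi=(-1)^rQ\Phi\cdot\Phi$. By (\ref{wedge}) the action is now $(8\pi G_N)^{-1}\int vL$, with
\begin{equation}
L=X\cdot\hat F-X_\perp\cdot\Phi-\frac g2\,Q\Phi\cdot\Phi-(-1)^r\Lambda .
\label{L1}
\end{equation}
The $\fm$ part of $\Phi$ sets the $\fm$ part of $X$ to zero. The $\fh$ part is auxiliary, with $Q\Phi=-Y/g$, where $Y=QX$. This leaves
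\begin{equation}
L=X\cdot\hat F+\frac1{2g}Y\cdot Y-(-1)^r\Lambda,\qquad X=\tau z+Y .
\label{L2}
\end{equation}

The connection is still an arbitrary $G$-connection. We change variables by writing
\begin{equation}
A=\tau\omega(e)+\mathcal A+u,
\label{split}
\end{equation}
where $\omega(e)$ is the Levi-Civita connection, $\mathcal A$ is valued in $\fh$, and $u$ is valued in $\fn$. Let $f$ be the curvature of $\mathcal A$, and $\nabla$ the derivative defined by $\omega$ and $\mathcal A$. Then
\begin{equation}
X\cdot\hat F=\frac{\re z}2R+Y\cdot\hat f+\langle X^{ab},\nabla_au_b\rangle+\frac12\langle u_a,(K_Xu)^a\rangle ,
\label{expand}
\end{equation}
where $R$ is the scalar curvature and $K_X$ is the symmetric operator
\begin{equation}
(K_Xu)^a=(1-Q)[u_b,X^{ab}].
\end{equation}
The term proportional to $\im z$ has vanished by the first Bianchi identity.

The third term of (\ref{expand}) is a total derivative. Indeed $\nabla u$ lies in $\fn$, which is orthogonal to $Y$, and $\tau z$ is covariantly constant. So $u$ appears only quadratically and without derivatives, and its field equation is
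\begin{equation}
K_Xu=0.
\label{Ku}
\end{equation}

We now show that $K_X$ is invertible at $Y=0$. There
\begin{equation}
K_{\tau z}=-\tfrac12\,t_{cd}\otimes\ad\tau(zt^{cd}),
\end{equation}
with the first factor acting on the vector index of $u$. On the two $\mathfrak{sl}_2$ summands of the complexified Lorentz algebra, $z$ acts as $z$ and $\bar z$. Hence on $(\frac12,\frac12)\otimes(j,j')$
\begin{equation}
K_{\tau z}=2z\,\vec S\cdot\vec J+2\bar z\,\vec S'\cdot\vec J',
\end{equation}
where $\vec S,\vec S'$ have spin $\frac12$ and $\vec J,\vec J'$ have spins $j,j'$. The eigenvalues of $2\vec S\cdot\vec J$ are $\nu=j$ and, if $j>0$, $\nu=-j-1$. The same holds for the primed factor. The eigenvalues of $K_{\tau z}$ therefore satisfy
\begin{equation}
|z\nu+\bar z\nu'|^2=(\re z)^2(\nu+\nu')^2+(\im z)^2(\nu-\nu')^2 .
\label{eigen}
\end{equation}
This vanishes only if $\nu=\nu'=0$, which requires a singlet, and $\fn$ has none. The Immirzi parameter matters here: for real $z$, a multiplet such as $(\frac32,\frac12)$ would have zero modes.

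It follows that the polynomial $\Delta(Y)=\det K_{\tau z+Y}$ has $\Delta(0)\ne0$. Wherever $\Delta\neq0$, equation (\ref{Ku}) gives $u=0$. Conversely, $u=0$ always solves (\ref{Ku}), and the term quadratic in $u$ then contributes to no other equation. Finally, the $Y$ equation is $Y=-gQ\hat F$. Eliminating $Y$ at $u=0$ in the sector $r=0$, we obtain
\begin{equation}
S=\int v\left[\frac{R-2\Lambda}{16\pi G_N}-\frac1{4g_{YM}^2}\langle f^{ab},f_{ab}\rangle\right],
\qquad g_{YM}^2=\frac{8\pi G_N}{g}.
\label{EYM}
\end{equation}
In the other sectors $R-2\Lambda$ is replaced by $(\re z)R-2(-1)^r\Lambda$. We have proved the following.

\begin{result}
Consider a smooth solution of (\ref{action}) in the broken phase, with $\Delta(gQ\hat F\cdot(-1))\neq0$ on a dense set of points. Then it is locally gauge equivalent to
\[
A=\tau\omega(e)+\mathcal A,\qquad B=(\tau z-g\hat f)\st\Sigma ,
\]
where $(e,\mathcal A)$ solves the Einstein--Yang--Mills equations for the centralizer $\fh$. Conversely, every solution of those equations, of any field strength, gives locally a solution of (\ref{action}).
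\end{result}

For fixed $G$ and $\gamma$, the polynomial $\Delta$ can vanish only when $QF$ is at least of order $1/g=g_{YM}^2/8\pi G_N$. Below that scale the equivalence holds without exception, and there are $2+2\dim\fh$ degrees of freedom. If $\fh$ is compact, the Yang--Mills energy is positive, however many noncompact generators $G$ has. The constants $G_N$, $\Lambda$ and $g_{YM}$ are independent, and no $\theta$ term is generated.

When $\fh$ is compact, $\tau$ is not an independent Higgs field, because the breaking can be read off from $B$. Let $\mathfrak s\subset\fl\oplus\fh$ be the Lie algebra generated by the components of $B$ at a point. It projects onto $\fl$, so $\mathfrak s\cap\fl$ is an ideal of $\fl$. If this ideal were zero, $\mathfrak s$ would embed in $\fh$. It would then be compact and could not project onto $\fl$. Hence $\fl\subset\mathfrak s$, and $\fl$ is the unique noncompact simple ideal of $\mathfrak s$. So $B$ determines $\tau$ up to an automorphism of the Lorentz algebra.

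\subsection{Higgs fields}

It was suggested in \cite{smolin} that the mixed components contain Higgs bosons. We now obtain such fields without an ansatz on the connection. We take $r=0$, and assume that the centralizer $H$ of $\fl$ in $G$ is compact.

The Lorentz scalars in the mixed part of $B$ form the space
\begin{equation}
\mathcal I=\{\chi:\fo\to\fm\ \mid\ [\tau x,\chi y]=\chi[x,y]\}.
\end{equation}
It is nonzero exactly when $\fm$ contains copies of the adjoint representation of $\fo$. It is a complex vector space under $\chi\mapsto\chi\st$.

By Schur's lemma $\chi^\dagger\chi'$ is a complex number. This defines a symmetric, complex bilinear, $H$ invariant form on $\mathcal I$. It is nondegenerate because $\langle\,,\rangle$ is nondegenerate on each isotypic component of $\fm$.

A compact subgroup of $O(n,\mathbb C)$ is conjugate to a subgroup of $O(n)$. So $\mathcal I$ has an $H$ invariant real form on which
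\begin{equation}
|\chi|^2=-\tfrac32\,\zeta^{-1}\chi^\dagger\chi
\label{norm}
\end{equation}
is real and positive definite. Let $\mathcal S$ be any $H$ invariant subspace of this real form, and $V$ any smooth $H$ invariant function on $\mathcal S$. We modify the action by
\begin{equation}
U\to U+\chi\cdot\phi-V(\chi).
\label{UH}
\end{equation}
The pair $(\tau,\chi)$ is varied within the $G$ invariant manifold swept out from a fixed embedding and $\chi\in\mathcal S$. We impose this restriction directly, and do not claim a polynomial form for it.

Since $\tau^\dagger\chi=0$, the simplicity constraints are unchanged. The Lagrangian (\ref{L1}) gains the terms $\chi\cdot\Phi-V$, so that now
\begin{equation}
X=\tau\zeta+\chi+Y .
\end{equation}
Equation (\ref{expand}) still holds, because $\chi$ is orthogonal to $\fl\oplus\fh$. Its third term integrates by parts to $-\langle J^b,u_b\rangle$, where
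\begin{equation}
J^b=\nabla_a\chi^{ab}=(D_a\chi)(t^{ab}).
\end{equation}
Here $D$ contains only $\mathcal A$. The spin connection cancels because $\chi$ is an intertwiner.

For small $\chi$ and $Y$, the operator $K_X$ is invertible by (\ref{eigen}). Then $u=K_X^{-1}J$, and we obtain the exact Lagrangian
\begin{equation}
L=\frac12R-\Lambda+Y\cdot\hat f+\frac1{2g}Y\cdot Y-\frac12\langle J_a,(K_X^{-1}J)^a\rangle-V(\chi).
\label{LH}
\end{equation}

It remains to find the sign of the kinetic term. The identity $[t^{ab},t_{cb}]=-2t^a{}_c$ shows that, for any vector $p$ and any $\chi\in\mathcal I$, the operator $K_{\tau\zeta}$ sends $p^c\chi(t_{cb})$ to $-2p^c\chi(\zeta t_{cb})$. To lowest order, therefore,
\begin{equation}
u_b=-\tfrac12(D^c\chi)(\zeta^{-1}t_{cb}).
\label{uH}
\end{equation}
Using $(t^{ab},t_{cb})=3\delta^a_c$ and $(t^{ab},\st t_{cb})=0$, we find
\begin{equation}
-\tfrac12\langle J,K_{\tau\zeta}^{-1}J\rangle=\tfrac34\re\left[\zeta^{-1}(D_a\chi)^\dagger D^a\chi\right]=-\tfrac12|D\chi|^2 ,
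\label{kin}
\end{equation}
where the last expression is contracted with the metric and the inner product (\ref{norm}). This is the sign of an ordinary scalar.

After multiplication by $g$, the terms of (\ref{LH}) that contain $Y$ depend analytically on $Y$, $\chi$, $g\hat f$ and $\sqrt g\,D\chi$. Their Hessian in $Y$ is nondegenerate at the origin. By the implicit function theorem there is a unique small solution for $Y$, and substituting it gives $L=\frac12R-\Lambda+L_m$, with
\begin{equation}
L_m=-\frac g4\langle f^{ab},f_{ab}\rangle-\frac12|D\chi|^2-V(\chi)+L' .
\label{Lm}
\end{equation}
The remainder $L'$ is analytic. Each of its terms contains two factors of $D\chi$ and at least one further factor of $\chi$, $gf$ or $g(D\chi)^2$.

The function $L_m$ contains no derivatives of the metric, and depends on the matter velocities only through $D\chi$ and $f$. Its Hessian in $D_0\chi$ and $f_{0i}$ is positive definite at the origin, and hence near it. The Legendre transform in these velocities is thus regular, and the only constraints are the usual ones for diffeomorphisms and $H$ gauge transformations. The matter energy density is $V$ plus a positive definite quadratic form in $D\chi$ and $f$, plus terms that are relatively small near the origin.

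\begin{result}
For $\chi$, $Y$, $gf$ and $\sqrt g\,D\chi$ in a neighbourhood of zero, the theory (\ref{UH}) is equivalent to general relativity minimally coupled to (\ref{Lm}). At the full nonlinear level it has $2+2\dim\fh+\dim\mathcal S$ degrees of freedom, and the matter energy density is at least $V$.
\end{result}

The canonically normalized Higgs field is $\chi/\sqrt{8\pi G_N}$, so $L'$ is suppressed by powers of the Planck length. It has no free coefficients. Its leading part is $\frac12\langle\chi^{ab}-gf^{ab},[u_a,u_b]\rangle$, with $u$ given by (\ref{uH}). The structure constants of the mixed generators therefore enter the physics through these interactions.

\subsection{The need for constraints}

The actions of \cite{smolin,TGK} replace the simplicity constraints by a potential,
\begin{equation}
S=\int\langle B\wedge F\rangle-\mathcal V(B),
\label{pot}
\end{equation}
where $\mathcal V$ is a gauge invariant four-form built algebraically from $B$ alone. One might hope that a better choice of $\mathcal V$ would remove the large cosmological constant of \cite{smolin} and give a stable real theory. We now show that generically it cannot.

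Suppose $\mathcal V$ is smooth and stationary at $B=X_0\st\Sigma$, where $e^a=dx^a$, $X_0=\tau z$, and $\re z$ and $\im z$ are nonzero. With $A=0$ this is a flat vacuum. Put $B=(X_0+y)\st\Sigma$, $A=u$ and $K=K_{X_0}$. The quadratic Lagrangian is
\begin{equation}
L_2=\langle y^{ab},\partial_au_b\rangle+\tfrac12\langle u,Ku\rangle-\tfrac12M(y,y),
\end{equation}
where $M$ is the Hessian of $\mathcal V$. The momenta conjugate to $u_i$ are $E^i=y^{0i}$. The component $u_0$ imposes the Gauss law
\begin{equation}
\partial_iE^i+(Ku)^0=0,\qquad (Ku)^0=[u_i,X_0^{0i}].
\label{gauss}
\end{equation}

The components $y^{ij}$ appear without time derivatives. Four of them correspond to changes of the lapse and shift. These lie in $\fl$, and they are null vectors of $M$ because $\mathcal V$ is stationary along the whole $GL(4)$ orbit of the vacuum. We call $\mathcal V$ \emph{generic} if the restriction of $M$ to the $y^{ij}$ has no other null vectors. This is the condition used to count degrees of freedom in \cite{TGK}.

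For generic $\mathcal V$, these four components impose constraints that involve only the $\fl$ part of $\partial_{[i}u_{j]}$. The remaining $y^{ij}$ are auxiliary. All the constraints generate gauge symmetries, so they are preserved in time and there are no others.

Let $\bar u_a$ be a constant with values in $\fm$ and $(K\bar u)^0=0$. For a smooth function $\rho$ of compact support, the initial data
\begin{equation}
E^i=0,\qquad u_i=\rho(\vec x/\ell)\,\bar u_i
\end{equation}
satisfy all the constraints. Eliminating $y^{ij}$ produces only terms with two derivatives, so for large $\ell$ the energy is
\begin{equation}
\mathcal E=-\tfrac12\,\ell^3\,\langle\bar u,K\bar u\rangle\int\rho^2+O(\ell).
\label{energy}
\end{equation}
We claim that $\langle\bar u,K\bar u\rangle$ takes both signs whenever $\fm\ne0$.

By (\ref{eigen}), $K$ is invertible on $\fm$-valued one-forms. For a covector $n$ and a map $y:\fo\to\fm$ define
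\begin{equation}
J^a=n_by^{ba},\qquad \bar u=K^{-1}J,\qquad W_n(y)=\langle J,K^{-1}J\rangle=\langle\bar u,K\bar u\rangle .
\end{equation}
For $n=dt$ we have $(K\bar u)^0=J^0=0$. It is therefore enough to show that this $W_n$ is indefinite. Suppose it is semidefinite. By Lorentz covariance, so is $W_n$ for every timelike $n$.

A boost generator acts on $\fm$ with real eigenvalues, and the largest is some $w>0$. On maps $\fo\to\fm$ the largest eigenvalue is $w+1$. Let $y\neq0$ be an eigenvector with this eigenvalue, and let $\beta_s$ be the boost of rapidity $s$. Covariance gives
\begin{equation}
W_{\beta_{-s}n}(y)=W_n(\beta_sy)=e^{2(w+1)s}\,W_n(y).
\end{equation}
The left side is quadratic in $\beta_{-s}n$, so it grows at most as $e^{2s}$. Hence $W_n(y)=0$ for all $n$.

A null vector of a semidefinite form lies in its kernel. For timelike $n$ this says that $\langle n_by'^{ba},\bar u_a\rangle=0$ for all $y'$, that is, $n_{[a}\bar u_{b]}=0$. This is a polynomial identity in $n$, so it holds for all $n$. Since $\bar u$ is linear in $n$, it follows that $\bar u_a=n_a\xi$ for a fixed $\xi\in\fm$.

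The relation $J=K\bar u$ now gives $y^{ab}=[X_0^{ab},\xi]$. So $y$ lies in the image of $\fm$ under an equivariant map, where all boost eigenvalues are at most $w$. This contradicts the choice of $y$ and proves the claim.

\begin{result}
If $\fm\neq0$, the linearized energy of (\ref{pot}) about such a flat vacuum is unbounded both above and below, for every generic $\mathcal V$. In particular this holds for every simple $\fg$ larger than the Lorentz algebra.
\end{result}

The negative modes found here are in the mixed sector, and are separate from the extra gravitational modes of \cite{AK,speziale}. There is no conflict with \cite{TGK}, where the fields are complex and reality conditions select a different real slice.

\section{Discussion}

\subsection{Examples, and the case of $E_8$}

Result 1 applies to $\so(3,11)$, the algebra of \cite{NP}, and gives gravity coupled to $\so(10)$ Yang--Mills theory. It also allows the standard model algebra to be reached in one step. Let $\su(9,2)$ act on $(\mathbb C^{3,1}\otimes\mathbb C^2)\oplus\mathbb C^3$, with $\fo$ acting on $\mathbb C^{3,1}$. By Schur's lemma the centralizer is
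\begin{equation}
\fh\cong\su(3)\oplus\su(2)\oplus\mathfrak u(1).
\end{equation}

For an example of Result 2, embed $\fo\subset\mathfrak{sl}(4,\mathbb R)\cong\so(3,3)$. The vector of $\so(3,3)$ is then the adjoint of $\fo$, and
\begin{equation}
\so(3,3+N)=\fl\oplus(1,1)\oplus\so(N)\oplus(\fo\otimes\mathbb R^N),
\end{equation}
where $(1,1)$ is the nine dimensional Lorentz multiplet. Here $\fh=\so(N)$ and $\mathcal I=\mathbb C^N$. Thus $\so(3,13)$ gives gravity, $\so(10)$ gauge fields and a Higgs field in the $\mathbf{10}$.

One motivation of \cite{smolin} was to find an invariant action for Lisi's $E_8$ proposal \cite{lisi}. The real form $\mathfrak e_{8(-24)}=\so(12,4)\oplus\mathbf{128}$ decomposes under $\so(3,3)\oplus\so(9,1)$ as
\begin{equation}
\mathbf{248}=(\mathbf{15},\mathbf 1)+(\mathbf 1,\mathbf{45})+(\mathbf 6,\mathbf{10})+(\mathbf 4,\mathbf{16})+(\mathbf 4',\mathbf{16}').
\end{equation}
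With the same embedding in $\so(3,3)$, we have $\fh=\so(9,1)$ and $\mathcal I=\mathbb C\otimes\mathbb R^{9,1}$. Result 1 holds, but the gauge algebra is noncompact and the energy is indefinite.

This can be cured by freezing the Higgs field. Take $\chi_0=\varepsilon\,\zeta^{1/2}n_0$, with $n_0$ a unit timelike vector of $\mathbb R^{9,1}$. Use (\ref{UH}) with $V=0$, and restrict $(\tau,\chi)$ to the $G$ orbit of $(\tau,\chi_0)$. Let $Q$ now be the projector onto the stabilizer of the pair, which is $\so(9)$. In the gauge where the pair is constant, the derivation of Section 2.2 goes through with $X=\tau\zeta+\chi_0+Y$, with $\mathcal A$ and $Y$ in $\so(9)$, and with $u$ in its orthogonal complement. There is no source for $u$, because $\nabla\chi_0=0$.

Only the invertibility of $K_X$ at $Y=0$ has to be checked again. Write $u=u'+c$, with $u'$ in $\fn$ and $c$ along the nine boosts of $\so(9,1)$. Since $c$ commutes with $\fl$, and $[c,c]$ is orthogonal to $X$,
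\begin{equation}
\tfrac12\langle u,K_Xu\rangle=\tfrac12\langle u',K_Xu'\rangle-\langle[c_a,\chi_0^{ab}],u'_b\rangle .
\end{equation}
The first term is nondegenerate for small $\varepsilon$. Eliminating $u'$ gives (\ref{kin}) with $D_a\chi$ replaced by $[c_a,\chi_0]$, up to terms of order $\varepsilon^3$. This is a nonzero multiple of $\varepsilon^2\langle c_a,c^a\rangle$, which is nondegenerate. So $K_X$ is invertible for small $\varepsilon\neq0$, and $u=0$ as before.

We thus have an $E_8$ invariant Lorentzian action which, in the sense of Result 1, is exactly Einstein--Yang--Mills theory with the compact gauge algebra $\so(9)$.

\subsection{Open issues}

We end with the main questions that these results leave unanswered.

\begin{itemize}
\item The symmetry is broken by constraints, and different classes of embeddings are separate sectors of solutions. Nothing here selects one of them, or the sector $r=0$, or describes a transition from the topological phase.

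\item We have not classified the solutions on which $\Delta$ vanishes throughout an open set. They require Planckian fields, and the mixed connection may be nonzero there.

\item Result 3 assumes a flat vacuum and a generic potential. The action of \cite{smolin} has a curved vacuum and is not itself covered.

\item The theory is bosonic. Our $E_8$ action does not address the obstruction to finding chiral fermions inside that algebra \cite{DG}.

\item All the results are classical. Eliminating $u$ in a path integral produces a factor $|\Delta|^{-1/2}$, which depends on the full group $G$. A spin foam quantization of (\ref{action}) would have to account for it.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{plebanski} J. F. Plebanski, J. Math. Phys. 18 (1977) 2511.
\bibitem{CJDM} R. Capovilla, T. Jacobson, J. Dell and L. Mason, Class. Quant. Grav. 8 (1991) 41.
\bibitem{peldan} P. Peldan, Phys. Rev. D 46 (1992) R2279; S. Chakraborty and P. Peldan, Phys. Rev. Lett. 73 (1994) 1195.
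\bibitem{smolin} L. Smolin, Phys. Rev. D 80 (2009) 124017, arXiv:0712.0977.
\bibitem{AK} S. Alexandrov and K. Krasnov, Class. Quant. Grav. 26 (2009) 055005, arXiv:0809.4763.
\bibitem{speziale} S. Speziale, Phys. Rev. D 82 (2010) 064003, arXiv:1003.4701.
\bibitem{LSS} A. G. Lisi, L. Smolin and S. Speziale, arXiv:1004.4866.
\bibitem{TGK} A. Torres-Gomez and K. Krasnov, Phys. Rev. D 81 (2010) 085003, arXiv:0911.3793.
\bibitem{krasnov} K. Krasnov, arXiv:1112.5097.
\bibitem{NP} F. Nesti and R. Percacci, Phys. Rev. D 81 (2010) 025010, arXiv:0909.4537.
\bibitem{CM} A. H. Chamseddine and V. Mukhanov, arXiv:1602.02295.
\bibitem{SZ} S. Stefas and G. Zoupanos, arXiv:2609.29590.
\bibitem{review} K. Krasnov and R. Percacci, arXiv:1712.03061.
\bibitem{SW} K. S. Stelle and P. C. West, Phys. Rev. D 21 (1980) 1466.
\bibitem{immirzi} V. Taveras and N. Yunes, Phys. Rev. D 78 (2008) 064070; A. Torres-Gomez and K. Krasnov, Phys. Rev. D 79 (2009) 104014.
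\bibitem{coleman} S. Coleman and J. Mandula, Phys. Rev. 159 (1967) 1251.
\bibitem{CMPR} R. Capovilla, M. Montesinos, V. A. Prieto and E. Rojas, Class. Quant. Grav. 18 (2001) L49.
\bibitem{NR} A. Nijenhuis and R. W. Richardson, Bull. Amer. Math. Soc. 73 (1967) 175.
\bibitem{sectors} R. De Pietri and L. Freidel, Class. Quant. Grav. 16 (1999) 2187; E. Buffenoir, M. Henneaux, K. Noui and Ph. Roche, Class. Quant. Grav. 21 (2004) 5203.
\bibitem{lisi} A. G. Lisi, arXiv:0711.0770; arXiv:1006.4908.
\bibitem{DG} J. Distler and S. Garibaldi, Commun. Math. Phys. 298 (2010) 419.
\end{thebibliography}

\end{document}
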